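\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{setting}[df]{Setting}
\theoremstyle{remark}
\newtheorem{rk}[df]{Remark}
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\kk}{\Bbbk}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\oB}{\overline{B}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oI}{\overline{I}}
\newcommand{\oJ}{\overline{J}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}

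\title{Orientations, Frobenius algebras and Poincar\'e duality models\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the cochain algebra of a simply connected closed manifold is quasi-isomorphic to a finite-dimensional dg Frobenius algebra and to a cyclic $A_\infty$-algebra. We determine what remains of these statements in positive characteristic.

The first one holds over every field. More generally, a dg algebra whose cohomology is a simply connected Frobenius algebra always has a finite-dimensional dg Frobenius model, and we characterize when this model can be chosen symmetric. The second one fails at every prime $p$. We construct a simply connected closed smooth manifold whose mod $p$ cochain algebra has neither a cyclic $A_\infty$-model nor a symmetric Frobenius model.
\end{abstract}

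\tableofcontents

\section{Introduction}

Frobenius algebras are the algebraic form of Poincar\'e duality: the cohomology of a closed oriented manifold $M$ is one, with any field of coefficients. Many constructions, such as the algebraic operations of string topology \cite{WW}, need this structure on the cochain algebra $C^*(M;\kk)$ itself. Since the cup product pairing is not perfect on cochains, one looks for a quasi-isomorphic algebra on which it is.

In characteristic zero there are two classical solutions. Lambrechts and Stanley \cite{LS} showed that a simply connected commutative dg algebra whose cohomology satisfies Poincar\'e duality has a finite-dimensional commutative dg Frobenius model. Kontsevich and Soibelman \cite[Theorem 10.2.2]{KS} showed that a proper Calabi--Yau $A_\infty$-algebra has a cyclic minimal model (see also \cite{HaL}). Neither result applies to $C^*(M;\bF_p)$ in general. The first requires a commutative model, and the proof of the second divides by the orders of cyclic groups. The absence of a Frobenius structure on cochains is pointed out for instance by Westerland \cite[Section 2]{Wes}, who restricts to formal manifolds. This leaves the following problem.
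\begin{quote}
\emph{Let $M$ be a simply connected closed manifold and $\kk$ any field. Does $C^*(M;\kk)$ have a dg Frobenius model? Does it have a symmetric one, or at least a cyclic $A_\infty$-model?}
\end{quote}
We answer the first question positively and the second negatively.

Our approach comes from the work of Melani and Pourcelot \cite{MP} on duality contexts. They start from a lax monoidal functor $G$, such as global sections of local systems, and an \emph{orientation}, which is a single functional on $G(1)$ subject only to a non-degeneracy condition. The orientation induces an isomorphism $\alpha$ between $G$ and its dual, and transposing the product along $\alpha$ makes $G$ a twisted Frobenius monoidal functor. At the cochain level $\alpha$ is only a quasi-isomorphism. We show that the transposition can still be performed strictly on a suitable free model, and that the orientation is again the only input needed.

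\begin{thmintro}[Thm.~\ref{thm:model}]\label{thm:A}
Let $A$ be a dg algebra over a field, with simply connected cohomology and an orientation of degree $n$. Then $A$ is quasi-isomorphic to a finite-dimensional dg Frobenius algebra concentrated in degrees $0,\dots,n$. In particular this holds for $C^*(M;\kk)$, for every simply connected closed manifold $M$ and every field $\kk$.
\end{thmintro}

No commutativity or Calabi--Yau structure is assumed. The Frobenius form that we obtain need not be symmetric, even when $H(A)$ is commutative. The same construction tells us exactly when symmetry is possible.

\begin{thmintro}[Thm.~\ref{thm:symmetric}]\label{thm:B}
A dg algebra as in Theorem \ref{thm:A} has a symmetric dg Frobenius model if and only if, in its minimal free model, no sum of graded commutators is a cocycle representing a nonzero class of degree $n$.
\end{thmintro}

For manifolds this condition holds in characteristic zero. In characteristic $p$, Steenrod operations can force it to fail, and passing to $A_\infty$-algebras does not help.

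\begin{thmintro}[Thm.~\ref{thm:counter}]\label{thm:C}
For every prime $p$ there is a simply connected closed smooth manifold $M$ of dimension $4p^2+2p+1$ such that, for every field $\kk$ of characteristic $p$, the algebra $C^*(M;\kk)$ is quasi-isomorphic neither to a cyclic $A_\infty$-algebra nor to a symmetric dg Frobenius algebra.
\end{thmintro}

Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:models}, and Theorem \ref{thm:C} in Section \ref{sec:obstruction}. These two sections are independent.

\medskip
\noindent\textbf{Related works and vistas.}
When $p$ is large compared to the dimension, $C^*(M;\bF_p)$ has a commutative model by Anick \cite{Ani}. Since \cite{LS} is valid in any characteristic, the problem then has a positive answer. To our knowledge this was the only general result on it in positive characteristic. Menichi \cite{Men} showed that the Frobenius algebra $H^*(S^2;\bF_2)$ does not compute the Batalin--Vilkovisky algebra of string topology. In that example a symmetric model exists but carries the wrong duality, whereas Theorem \ref{thm:C} excludes all of them. Duality up to homotopy has been studied in characteristic zero by Tradler and Zeinalian \cite{TZ}, Johnson-Freyd \cite{JF}, and recently Naef and Willwacher \cite{NW}.

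Several ingredients of our proofs have precedents. Enlarging a model before passing to a quotient is the strategy of \cite{LS} and of H\'ajek \cite{Haj}. Extensions by a twisted dual bimodule are a classical source of Frobenius algebras \cite{Yam}. Acyclicity of the bar complex is used as in \cite{KS}. The class in Proposition \ref{prop:kappa} is related to Kraines' computation of Massey powers \cite{Kra}, and its expression occurs in the work of B\"okstedt and Ottosen \cite{BO,Ott} on the Borel cohomology of free loop spaces.

We do not know whether Theorem \ref{thm:A} holds over $\bZ$, and we have not tried to minimize the dimension in Theorem \ref{thm:C}.

\subsection*{Notations and conventions}

Complexes are cohomologically graded, and dg algebras are unital and associative. A \emph{model} of an algebra is an algebra connected to it by quasi-isomorphisms. A graded algebra $H$ over a field $\kk$ is \emph{simply connected} if $H=\kk\oplus H^{\geq2}$. We write $T(V)$ for the tensor algebra, $Q(-)$ for indecomposables, and $s$ for the shift lowering degrees by one. At the prime $2$, the Steenrod power $P^i$ means $Sq^{2i}$.

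\section{Recollections on Frobenius algebras and Hochschild homology}

\subsection{Orientations and Frobenius algebras}

\begin{df}
Let $A$ be a dg algebra over a field $\kk$, with $H(A)$ finite-dimensional. An \emph{orientation of degree $n$} is a linear map $\tau\colon A^n\to\kk$, extended by zero to the other degrees, such that $\tau d=0$ and the pairing $\tau(ab)$ is perfect on $H(A)$. It is a \emph{trace} if $\tau(ab)=(-1)^{|a||b|}\tau(ba)$ for all $a,b\in A$.

A \emph{dg Frobenius algebra of degree $n$} is a finite-dimensional dg algebra $P$ with an orientation of degree $n$ whose pairing is perfect on $P$ itself. It is \emph{symmetric} if the orientation is a trace.
\end{df}

On a dg Frobenius algebra, the transpose of the product is a coproduct of degree $n$ which satisfies the Frobenius relation strictly \cite[Theorem 1.6]{Str}. This is the construction extended to functors in \cite[Section 4]{MP}.

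\begin{ex}
Evaluation on a fundamental cycle of a closed oriented $n$-manifold $M$ is an orientation of degree $n$ on $C^*(M;\kk)$.
\end{ex}

A free dg algebra $T(V)$ with $V=V^{\geq2}$ is \emph{minimal} if $dV$ consists of decomposable elements. We use the following facts \cite{HL}. A dg algebra $A$ with simply connected cohomology of finite type receives a quasi-isomorphism from a minimal algebra of finite type, its \emph{minimal free model}. This algebra maps quasi-isomorphically to every model of $A$. A quasi-isomorphism between minimal algebras is an isomorphism.

\subsection{Cyclic pairings}\label{sub:cyclic}

Let $A$ be an $A_\infty$-algebra, with operations $b_r\colon(sA)^{\otimes r}\to sA$ of degree one. The space $\bigoplus_{r\geq1}(sA)^{\otimes r}$ carries the bar differential $b'$ and the Hochschild differential $b$. The homology of $b$, with degrees raised by one, is $\HH(A)$. Let $N$ be the sum of the $r$ cyclic permutations of $(sA)^{\otimes r}$, with Koszul signs. An $A_\infty$-morphism $g$ induces a map $g'$ of bar complexes and a map $g_*$ of Hochschild complexes. They satisfy the standard identities
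\begin{equation}\label{eq:norm}
b'N=Nb,\qquad g'N=Ng_* ,
\end{equation}
see \cite{Lod,KS}.

\begin{df}
A \emph{cyclic pairing of degree $n$} on $A$ is a functional $\omega$ on $\bigoplus_r(sA)^{\otimes r}$, supported on the tensors $sy\otimes sy'$ with $|y|+|y'|=n$, such that $\omega N=0$ and $\omega b'=0$. A \emph{cyclic $A_\infty$-algebra} is an $A_\infty$-algebra with a cyclic pairing that is perfect on cohomology.
\end{df}

The two equations say that the pairing is graded symmetric on $A$ and that the forms $\omega(b_r(-),-)$ are cyclically invariant. We ask neither for a strict unit nor for non-degeneracy on $A$ itself. A trace $\tau$ on a dg algebra gives the cyclic pairing $\tau s^{-1}b_2$, so symmetric dg Frobenius algebras are cyclic $A_\infty$-algebras.

\subsection{Hochschild homology of cochain algebras}\label{sub:HH}

Let $\Lambda$ be $\bF_p$, $\bZ_{(p)}$ or $\bQ$, and write $\HH(S;\Lambda)$ for the Hochschild homology of the $\Lambda$-algebra of cochains on a space $S$ of finite type. Cochains form an $E_\infty$-algebra \cite{BF}, which over $\bQ$ is equivalent to Sullivan's commutative algebra of forms \cite{Man}. The Hochschild complex of an $E_\infty$-algebra $C$ is its tensor $C\otimes S^1$ with the circle \cite{MSV}. This has the following standard consequences, all natural in the space and in $\Lambda$.
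\begin{enumerate}
\item[(H1)] $\HH(S;\Lambda)$ is a graded commutative ring, and $y\mapsto sy$ induces a ring map $H^*(S;\Lambda)\to\HH(S;\Lambda)$. We omit this map from the notation.
\item[(H2)] The formula $y\mapsto s1\otimes sy$, read in the normalized complex, defines a derivation $D\colon H^*(S;\Lambda)\to\HH(S;\Lambda)$ of degree $-1$.
\item[(H3)] Over $\bQ$, the product is the shuffle product on the Hochschild complex of Sullivan's algebra.
\item[(H4)] If $S=\Sigma K$, there is a ring map $\varepsilon\colon\HH(S;\Lambda)\to H^*(K;\Lambda)$ such that $\varepsilon D$ is inverse to the suspension isomorphism $\sigma\colon\widetilde H^*(K)\to\widetilde H^{*+1}(S)$.
\end{enumerate}
Here $\varepsilon$ is adjoint to the $E_\infty$-map $C^*(S)\to C^*(K\times S^1)\simeq C^*(K)^{S^1}$ induced by $K\times S^1\to\Sigma K$. We use (H4) to fix the sign of $\sigma$.

\section{Frobenius models from orientations}\label{sec:models}

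\subsection{The algebraic setting}

\begin{setting}\label{setting}
In this section $\kk$ is any field and $A$ is a dg $\kk$-algebra with an orientation of degree $n$. Its cohomology $H$ is assumed simply connected. In particular $H^n$ is one-dimensional and $H^{>n}=0$.
\end{setting}

\begin{thm}\label{thm:model}
The algebra $A$ has a model $P$ which is a dg Frobenius algebra of degree $n$, concentrated in degrees $0,\dots,n$, with $P^0=\kk$. The orientations of $A$ and $P$ agree on cohomology.
\end{thm}

Suppose first that $n\leq4$. In a strictly unital minimal $A_\infty$-structure on $H$, an operation of arity $r\geq3$ takes $H^{\geq2}$ to degrees at least $r+2>n$, and therefore vanishes. Thus $A$ is formal by \cite{Kad}, and we take $P=H$. From now on we assume $n\geq5$, and we let $m\geq2$ be the largest integer smaller than $n/2$.

\paragraph{Strategy of proof of Theorem \ref{thm:model}.}
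We divide a free model of $A$ into a quotient $B$, which carries $H^{<n/2}$, and an ideal $I$, which carries $H^{>n/2}$. The orientation gives a quasi-isomorphism $\alpha$ from $B$ to the dual of $I$. Transposing right multiplication along $\alpha$ produces an automorphism $\nu$ of $B$. We then make $B$ finite-dimensional, compatibly with $\nu$, and replace $I$ by the $\nu$-twisted dual of $B$.

\subsection{The two halves of a free model}

\begin{lm}\label{lm:halves}
Let $T(V)$ be the minimal free model of $A$. There are a free dg algebra $F=T(X\oplus Y)$ of finite type and a quasi-isomorphism $F\to T(V)$ with the following properties.
\begin{enumerate}
\item $X=X^{\geq2}$, $Y=Y^{>m}$, and the ideal $J$ generated by $Y$ is a dg ideal.
\item The quotient $B=F/J=T(X)$ is minimal, $H^{>m}(B)=0$, and the projection $\pi\colon F\to B$ is an isomorphism on $H^{\leq m}$.
\item The differential vanishes on $J^{m+1}$.
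\end{enumerate}
\end{lm}

\begin{proof}
By minimality $T(V^{\leq m})$ is a dg subalgebra of $T(V)$, with the same cohomology in degrees $\leq m$. For $i=m,m+1,\dots$, adjoin to it a space $U^i$ of generators of degree $i$, which $d$ maps isomorphically onto representatives of $H^{i+1}$ of the previous stage. These representatives are decomposable. As there are no generators of degree one, each step kills $H^{i+1}$ and preserves $H^{\leq i}$. We obtain a minimal algebra $B=T(X)$ of finite type, with $X=V^{\leq m}\oplus U$ and $H^{>m}(B)=0$. By this vanishing, the inclusion of $T(V^{\leq m})$ extends to a morphism $\pi_0\colon T(V)\to B$.

Choose a graded complement $U'\subset U$ of the image of $Q\pi_0$ in $X$. Let $F=T(V\oplus U'\oplus dU')$, where $dU'$ is a shifted copy of $U'$. Killing $U'$ and $dU'$ gives the quasi-isomorphism to $T(V)$. Extend $\pi_0$ to $\pi\colon F\to B$ by the inclusion of $U'$. Then $Q\pi$ is surjective, with kernel
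\[
\ker Q\pi_0\oplus dU' .
\]
This kernel lies in degrees $>m$, and the linear part of $d$ vanishes on it.

Choose a section $\iota\colon B\to F$ of $\pi$ as graded algebras, and put $Y=\{y-\iota\pi(y):y\in\ker Q\pi\}$. The space $\iota X\oplus Y$ maps isomorphically to $QF$, so it generates $F$ freely. In these generators $\pi$ is the projection killing $Y$. This proves (1) and (2). Finally, $dY$ consists of decomposable elements of $J$, and these have degree at least $m+3$. Since $J^{m+1}=Y^{m+1}$, this proves (3).
\end{proof}

We regard $B$ as a graded subalgebra of $F$. Its own differential $d_B$ agrees with that of $F$ modulo $J$. Put
\[
I=J^{>n/2},\qquad W=J^{n/2},
\]
with $W=0$ if $n$ is odd. Then $I$ is a dg ideal, and $IJ$ and $JI$ lie in degrees $>n$. By Lemma \ref{lm:halves} we have $J=W\oplus I$ as complexes, and
\begin{equation}\label{eq:halves}
H(B)\cong H^{<n/2},\qquad W\cong H^{n/2},\qquad H(I)\cong H^{>n/2}.
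\end{equation}

\subsection{Transposition along the orientation}

For a complex $C$, let $C^\vee$ be the complex with $(C^\vee)^r=(C^{n-r})^*$ and differential $\delta f=-(-1)^{|f|}fd$. Given an orientation $\tau$ of $F$, define $\alpha,\beta\colon B\to I^\vee$ by
\[
\alpha(a)(j)=\tau(aj),\qquad \beta(a)(j)=(-1)^{|a||j|}\tau(ja).
\]
They are chain maps, since $\tau$ vanishes on boundaries and on $IJ+JI$. They are quasi-isomorphisms by \eqref{eq:halves} and the non-degeneracy of $\tau$. The next result realizes $\alpha^{-1}\beta$ as a strict automorphism.

\begin{prop}\label{prop:nu}
The orientation $\tau$ can be modified, without changing it on cohomology, in such a way that there is a dg algebra automorphism $\nu$ of $B$ with
\begin{equation}\label{eq:twisted}
\tau(ja)=(-1)^{|a||j|}\,\tau(\nu(a)j)\qquad\text{for all }a\in B,\ j\in I.
\end{equation}
\end{prop}

\begin{proof}
Whenever $\nu(a)$ is defined, write
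\[
c_a(j)=(-1)^{|a||j|}ja-\nu(a)j .
\]
We want $\tau$ to vanish on all these elements. Note that
\begin{equation}\label{eq:mult}
c_{aa'}(j)=(-1)^{|a|(|j|+|a'|)}c_{a'}(ja)+c_a(\nu(a')j),
\end{equation}
so it suffices to treat generators $a$. Suppose that a dg algebra map $\nu\colon T(X^{<r})\to B$ has been constructed, with $\alpha\nu=\beta$ on $T(X^{<r})$. We extend it to $X^r$. Below, $x$ runs through a homogeneous basis of $X$.

\emph{Step 1: transposition up to homotopy.} Let $|x|=r$. By minimality $d_Bx\in T(X^{<r})$. The cocycle $\nu(d_Bx)$ has image $\beta(d_Bx)=\delta\beta(x)$ under $\alpha$. Since the cone of $\alpha$ is acyclic, there are $\nu(x)\in B^r$ and $h_x\in(I^\vee)^{r-1}$ with
\[
d_B\nu(x)=\nu(d_Bx),\qquad \beta(x)-\alpha(\nu(x))=\delta h_x .
\]
Put $h_x=0$ for $|x|<r$. For all $|x|\leq r$ we then have
\begin{equation}\label{eq:defect}
\tau(c_x(j))=-(-1)^{|x|}h_x(dj).
\end{equation}

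\emph{Step 2: assembling the homotopies.} We claim that the map
\[
\bigoplus_{|x|\leq r}I^{n+1-|x|}\longrightarrow F/(J\cdot J),\qquad (j_x)\longmapsto\sum_x c_x(j_x),
\]
is injective. Each $j_x$ has degree at most $n-1<2(m+1)$, so it is a combination of words with exactly one letter in $Y$. The same is then true of $c_x(j_x)$. Call the number of letters to the right of this letter the \emph{tail length} of such a word. Multiplying by $\nu(x)$ on the left preserves the tail length, while multiplying by $x$ on the right raises it by one. Let $\ell$ be the largest tail length occurring in a nonzero family $(j_x)$, and let $j'_x$ be the part of $j_x$ of tail length $\ell$. The part of $\sum c_x(j_x)$ of tail length $\ell+1$ is $\sum\pm j'_xx$, which is nonzero because $F$ is free. This proves the claim.

Hence there is a functional $\zeta$ on $F^{n+1}$ which vanishes on $J\cdot J$ and satisfies $\zeta(c_x(j))=h_x(j)$ for all $|x|\leq r$. By \eqref{eq:mult} it also vanishes on $c_a(j)$ for all $a\in T(X^{<r})$.

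\emph{Step 3: correcting the orientation.} The Leibniz rule gives
\[
d\,c_x(j)\equiv(-1)^{|x|}c_x(dj)+c_{d_Bx}(j)\pmod{J\cdot J}.
\]
Thus $\zeta(d\,c_x(j))=(-1)^{|x|}h_x(dj)$ for $|x|\leq r$. By \eqref{eq:defect}, the orientation $\tau+\zeta d$ vanishes on all $c_x(j)$ with $|x|\leq r$. This completes the inductive step.

For $r\geq n/2+1$ we have $I^{n+1-r}=0$ and we take $\zeta=0$, so $\tau$ is changed only finitely many times. In the end $\alpha\nu=\beta$ on $B$. Therefore $\nu$ is a quasi-isomorphism, and it is an isomorphism since $B$ is minimal.
\end{proof}

\subsection{An equivariant truncation}

To make $B$ finite-dimensional one would normally divide by a complement of the cocycles in some high degree. Such a complement need not be stable under $\nu$, so we use a slightly larger algebra.

\begin{lm}\label{lm:truncation}
There are a finite-dimensional dg algebra $\oB$ concentrated in degrees $0,\dots,n-1$, an automorphism $\nu$ of $\oB$, and a $\nu$-equivariant quasi-isomorphism $\rho\colon B\to\oB$. The map $\rho$ is bijective in degrees $\leq n-3$ and injective in degree $n-2$. If $\nu=\id$ on $B$, one can take $\nu=\id$ on $\oB$.
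\end{lm}

\begin{proof}
Each $B^i$ is a finite-dimensional module over the principal ideal domain $\kk[\nu^{\pm1}]$. Let $L\subset B^{n-2}$ be the submodule of cocycles, and let $G_0$ be the injective hull of $B^{n-2}$, which is a torsion module. The quotient $G_0/L$ is divisible, hence injective. So the embedding
\[
dB^{n-2}\cong B^{n-2}/L\subset G_0/L
\]
extends to a module map $\rho\colon B^{n-1}\to G_0/L$. Write its image as $G/L$. Then $G$ is finite-dimensional and contains $B^{n-2}$. If $\nu=\id$, we instead take $G=B^{n-2}$ and any linear extension $\rho$.

Let $\oB$ be $B$ in degrees $\leq n-3$, $G$ in degree $n-2$, and $G/L$ in degree $n-1$. Its last differential is the projection. Extend $\rho$ by the inclusion in lower degrees and by zero in higher degrees. This is a chain map, and a quasi-isomorphism because $H^{\geq n-1}(B)=0$. Define the product of $a,a'\in B^{\leq n-3}$ to be $\rho(aa')$. All other products of elements of positive degree vanish for degree reasons, since $B^1=0$. Associativity, the Leibniz rule and the multiplicativity of $\nu$ are inherited from $B$.
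\end{proof}

Choose a linear complement $E$ of $B^{n-2}$ in $\oB^{\,n-2}$. Let $\oF=F\oplus E\oplus dE$, where the acyclic complex $E\oplus dE$ multiplies to zero with all elements of positive degree. Then $\oF$ is a model of $A$, and $\tau$ is an orientation of it. The map $\rho\pi$ extends to a surjection of dg algebras $\oF\to\oB$, which we write $a\mapsto\bar a$.

Let $\oJ$ be its kernel and put $\oI=\oJ^{\,>n/2}$. We have $\oJ=J$ in degrees $\leq n-2$. Hence $\oJ=W\oplus\oI$ as complexes, and \eqref{eq:halves} holds for $\oB$ and $\oI$. For $j\in\oI$, the values $\tau(ja)$ and $\tau(aj)$ depend only on $\bar a$, for degree reasons.

Moreover, \eqref{eq:twisted} holds for $a\in\oB$ and $j\in\oI$. If $|j|\leq n-2$, this is Proposition \ref{prop:nu}, because the relevant $a$ have degree at most $m\leq n-3$. If $|j|\geq n-1$, the relevant $a$ are scalars.

\subsection{Proof of the existence theorem}

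\begin{proof}[Proof of Theorem \ref{thm:model}]
Make $\oB^\vee$ into a dg $\oB$-bimodule by
\[
(f\cdot a)(a')=f(aa'),\qquad (a\cdot f)(a')=(-1)^{|a|(|f|+|a'|)}f\big(a'\nu^{-1}(a)\big).
\]
This is the usual dual bimodule, with the left action twisted by $\nu^{-1}$. We also regard it as an $\oF$-bimodule. Consider the chain map
\[
\varphi\colon\oI\longrightarrow\oB^\vee,\qquad\varphi(j)(a)=\tau(ja).
\]
It is a quasi-isomorphism by \eqref{eq:halves}. It is right $\oF$-linear by associativity and left $\oF$-linear by \eqref{eq:twisted}. Since $\oI$ acts by zero on $\oB^\vee$, the elements $j-\varphi(j)$ form a dg ideal in the trivial square-zero extension $\oF\oplus\oB^\vee$. We define
\[
P=\big(\oF\oplus\oB^\vee\big)\big/\{\,j-\varphi(j):j\in\oI\,\}.
\]
There is an exact sequence
\[
0\longrightarrow\oB^\vee\longrightarrow P\longrightarrow\oF/\oI\longrightarrow0 .
\]
The algebra map $\oF\to P$ restricts to $\varphi$ on $\oI$ and induces the identity of $\oF/\oI$, so it is a quasi-isomorphism. The complex $\oB^\vee$ lies in degrees $1,\dots,n$, and $\oF/\oI$ is an extension of $\oB$ by $W$. Thus $P$ is finite-dimensional, lies in degrees $0,\dots,n$, and has $P^0=\kk$.

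Define
\[
\xi(a+f)=\tau(a)+f(1)\qquad(a\in\oF,\ f\in\oB^\vee).
\]
This functional vanishes on boundaries and on the elements $j-\varphi(j)$. It is therefore an orientation of $P$ extending $\tau$.

It remains to show that its pairing is perfect. Let $P'$ be the image of $\oJ\oplus\oB^\vee$ in $P$. The filtration $\oB^\vee\subset P'\subset P$ has successive quotients $\oB^\vee$, $W$ and $\oB$. Products of $\oB^\vee$ with $P'$ vanish in both orders. The pairings between $\oB^\vee$ and $P/P'=\oB$ are
\[
\xi(fa)=f(\bar a),\qquad \xi(af)=(-1)^{|a||f|}f(\nu^{-1}\bar a),
\]
and both are perfect. The pairing induced on $P'/\oB^\vee=W\cong H^{n/2}$ is the cohomological one, which is perfect too. So the matrix of the pairing on $P$ is block anti-triangular with invertible anti-diagonal blocks.
\end{proof}

\subsection{Symmetric version}

\begin{thm}\label{thm:symmetric}
In Setting \ref{setting}, the following are equivalent.
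\begin{enumerate}
\item The algebra $A$ has a symmetric dg Frobenius model.
\item Some dg algebra model of $A$ has an orientation which is a trace.
\item In the minimal free model $T(V)$, no sum of graded commutators is a cocycle representing a nonzero class of degree $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2) and pull the trace back to $T(V)$. It vanishes on commutators and is injective on the line $H^n$, which gives (3).

Assume (3). A cocycle generating $H^n$ then lies outside the span of the commutators and the boundaries. So there is a functional vanishing on this span and inducing the given orientation on $H$. It is a trace. If $n\leq4$, it follows that $H$ is a symmetric model. If $n\geq5$, pull the trace back to $F$. Then \eqref{eq:twisted} holds with $\nu=\id$, and we construct $P$ from these data. The functional $\tau$ is a trace on $\oF$, and $\xi(af)=(-1)^{|a||f|}\xi(fa)$ by the last displayed formula. Hence $\xi$ is a trace.
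\end{proof}

\begin{cor}
Let $M'\to M$ be a map of simply connected closed oriented $n$-manifolds whose degree is nonzero in $\kk$. If $C^*(M';\kk)$ has a symmetric dg Frobenius model, then so does $C^*(M;\kk)$.
\end{cor}

\begin{proof}
The map is represented by a morphism from the minimal free model of $C^*(M;\kk)$ to the symmetric model of $M'$, which is an isomorphism on $H^n$. Pulling back the trace gives condition (2).
\end{proof}

\section{An obstruction to cyclic models}\label{sec:obstruction}

Fix a prime $p$. This section proves the following result, which contains Theorem \ref{thm:C}.

\begin{thm}\label{thm:counter}
There is a simply connected closed smooth manifold $M$ of dimension $n=4p^2+2p+1$ with the following property. For every field $\kk$ of characteristic $p$, every cyclic pairing of degree $n$ on an $A_\infty$-model of $C^*(M;\kk)$ is zero on cohomology.
\end{thm}

\subsection{Hochschild cycles of norm zero}

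\begin{lm}\label{lm:obstruction}
Let $A$ be a dg algebra over a field, with $H^n(A)$ spanned by the class of a cocycle $z$. Suppose that the image of $z$ in $\HH(A)$ is represented by a cycle $\kappa$ with $N\kappa=0$. Then every cyclic pairing $\omega$ of degree $n$ on an $A_\infty$-model $A'$ of $A$ is zero on cohomology.
\end{lm}

\begin{proof}
Choose an $A_\infty$-quasi-isomorphism $g\colon A\to A'$. Filter the bar complex of $A'$ by length. The first page of the spectral sequence is the bar complex of the unital algebra $H(A')$, which is acyclic. Hence the bar complex of $A'$ is acyclic, and $\omega=\psi b'$ for some functional $\psi$.

Consider the functional $\psi g'N$ on the Hochschild complex of $A$. By \eqref{eq:norm},
\[
\psi g'Nb=\psi b'g'N=\omega Ng_*=0 .
\]
It therefore takes the same value on $sz$ and on $\kappa$, and this value is zero. Since $\omega$ vanishes in length one, $\psi$ vanishes on the boundaries of $sA'$. It follows that $\psi(sz')=0$ for every cocycle $z'$ of degree $n$ in $A'$. For cocycles $y,y'$ of total degree $n$ we conclude that $\omega(sy\otimes sy')=\psi(b_2(sy\otimes sy'))=0$.
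\end{proof}

\subsection{A computation on suspensions}

We now construct cycles of norm zero whose classes involve $p$-th powers. Recall the maps $D$, $\varepsilon$ and $\sigma$ from Section \ref{sub:HH}.

\begin{prop}\label{prop:kappa}
Let $K$ be a connected pointed CW complex of finite type, with cells only in even dimensions. Let $a\in H^{2k}(K;\bF_p)$ with $k\geq1$, and put $x=\sigma a$. There is a Hochschild cycle $\kappa$ of $C^*(\Sigma K;\bF_p)$ with $N\kappa=0$ and
\[
[\kappa]=\sigma(a^p)-x\,(Dx)^{p-1}.
\]
\end{prop}

\begin{proof}
Put $S=\Sigma K$, $\Lambda=\bZ_{(p)}$ and $C=C^*(S;\Lambda)$. Lift $a$ to $H^{2k}(K;\Lambda)$.

\emph{Step 1: $\HH(S;\Lambda)$ is torsion-free.} The module $s\widetilde H^*(S;\Lambda)$ is free and lies in even degrees. All operations of a strictly unital minimal $A_\infty$-model of $C$ vanish on it for degree reasons. So $C$ is quasi-isomorphic to the square-zero algebra $H^*(S;\Lambda)$. The normalized Hochschild complex of this algebra is the sum of $\Lambda$ and of the two-term complexes
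\[
(s\widetilde H^*)^{\otimes r}\xrightarrow{\ 1-\gamma\ }(s\widetilde H^*)^{\otimes r},\qquad r\geq1,
\]
where $\gamma$ is the cyclic permutation. As $\gamma$ permutes a basis without signs, the kernel and the cokernel are free. Thus $\HH(S;\Lambda)$ embeds in $\HH(S;\bQ)$.

\emph{Step 2: construction of the cycle.} Choose a series $u=\sum_{i\geq1}t^i\,sx_i$, with $x_i\in C^{2ki+1}$ and $x_1$ a cocycle representing $x$, which solves the Maurer--Cartan equation $b_1u+b_2(u\otimes u)=0$. Here $t$ is a formal variable of degree $-2k$. This is possible order by order, since the obstructions lie in $H^{2ki+2}(S;\Lambda)=0$. At the $i$-th step we are free to add any cocycle to $x_i$.

Let $\theta=t\,\partial/\partial t$, and consider the series of Hochschild chains
\[
\Phi(u)=\sum_{r\geq0}s1\otimes u^{\otimes r},\qquad
\Psi(u)=\sum_{r\geq0}\theta u\otimes u^{\otimes r}.
\]
Both are cycles. Indeed, the terms of $b$ that do not involve the first factor cancel by the Maurer--Cartan equation. The others cancel by unitality in the case of $\Phi$, and by the $\theta$-derivative of that equation in the case of $\Psi$. Moreover,
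\[
N\Psi(u)=\theta\Big(\sum_{r\geq1}u^{\otimes r}\Big).
\]
Let $\Psi_p$ be the coefficient of $t^p$ in $\Psi(u)$. Then $N\Psi_p$ is divisible by $p$. We take for $\kappa$ the reduction of $\Psi_p$ modulo $p$, for a choice of $u$ made in Step 4.

\emph{Step 3: the rational class.} Let $g$ be a strictly unital $A_\infty$-quasi-isomorphism from $C^*(S;\bQ)$ to Sullivan's algebra, representing the equivalence of Section \ref{sub:HH}. It sends $u$ to the Maurer--Cartan element $\sum_{r\geq1}g_r(u^{\otimes r})=s\ell$, where $\ell=\sum t^i\ell_i$. The formula for $g_*$ gives
\[
g_*\Phi(u)=\Phi(s\ell),\qquad g_*\Psi(u)=\Psi(s\ell).
\]
Since $\ell$ is odd and the algebra is commutative, $\ell^2=0$, so each $\ell_i$ is a cocycle. Write $[\ell_i]=\sigma\lambda_i$ with $\lambda_i\in H^{2ki}(K;\bQ)$, and put $\lambda=\sum t^i\lambda_i$. The $r$-th shuffle power of $s1\otimes s\ell$ is $r!\,s1\otimes(s\ell)^{\otimes r}$. By (H3) we obtain, in $\HH(S;\bQ)[[t]]$,
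\begin{equation}\label{eq:rational}
[\Phi(u)]=\exp(D\sigma\lambda),\qquad[\Psi(u)]=\sigma(\theta\lambda)\,\exp(D\sigma\lambda).
\end{equation}

\emph{Step 4: integrality.} The cycle $\Phi(u)$ is defined over $\Lambda$. Applying $\varepsilon$ to the first equation of \eqref{eq:rational} shows that $\exp(\lambda)$ has coefficients in $H^*(K;\Lambda)$.

We have $\lambda_1=a$. Adding a cocycle to $x_i$, with the previous terms fixed, adds its class to $\sigma\lambda_i$. Suppose that $i\geq2$ and $\lambda_2=\dots=\lambda_{i-1}=0$. Then $a^i/i!+\lambda_i$ is integral, being the coefficient of $t^i$ in $\exp(\lambda)$. For $i<p$ it follows that $\lambda_i$ is integral, and we change $x_i$ so that $\lambda_i=0$. For $i=p$ it follows that $p\lambda_p$ is integral and that
\[
p\lambda_p\equiv-\frac{a^p}{(p-1)!}\equiv a^p\pmod p,
\]
by Wilson's theorem. With these choices, the second equation of \eqref{eq:rational} gives
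\[
[\Psi_p]=\sigma(p\lambda_p)+\frac{x\,(Dx)^{p-1}}{(p-1)!}.
\]
By Step 1 this holds in $\HH(S;\Lambda)$. Reducing modulo $p$ gives the result.
\end{proof}

\subsection{Construction of the manifold}

We look for a manifold on which the second term of $[\kappa]$ vanishes while the first is the top class. From now on cohomology has coefficients in $\bF_p$. Let
\[
Z=\CP\times\CP\times\Sigma\CP .
\]
Write $R=\bF_p[h_1,h_2]$ for the cohomology of the first two factors. Let $e$ be the generator of the cohomology of the third copy of $\CP$, and put $y_j=\sigma(e^j)$. Then $H^*(Z)$ is the free $R$-module on $1,y_1,y_2,\dots$, and $y_iy_j=0$. We set
\[
f=h_1^{p+1}+h_2^{p+1},\qquad w=f^p\,y_p,\qquad z=f^p\,y_{p^2}.
\]
Thus $|z|=n=4p^2+2p+1$ and $|w|=n-2p(p-1)$. Let $\mathfrak a\subset H^*(Z)$ be the smallest ideal which contains $w$ and is stable under the Steenrod algebra.

\begin{lm}\label{lm:ideal}
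The class $z$ does not belong to $\mathfrak a$.
\end{lm}

\begin{proof}
The Bockstein vanishes on $H^*(Z)$. The total Steenrod power of $w$ is
\[
\big(f^p+(P^1f)^p+(P^2f)^p+\cdots\big)\,(y_p+y_{p^2}).
\]
Hence $P^iw=0$ for $0<i<p$, and $P^pw=z+(P^1f)^py_p$. In degree $n$, the ideal $\mathfrak a$ is therefore spanned by $P^pw$ and by $R$-multiples of $w$.

If $z$ were in $\mathfrak a$, comparing the coefficients of $y_{p^2}$ and of $y_p$ would show that $f^p$ divides $(P^1f)^p$. Now $P^1f=(h_1^2+h_2^2)^p$, and $f$ is squarefree since $p\nmid p+1$. So $f$ would divide $h_1^2+h_2^2$, which is impossible as $p+1>2$.
\end{proof}

\begin{prop}\label{prop:manifold}
There are a simply connected closed smooth $n$-manifold $M$ and a map $\phi\colon M\to Z$ with $\phi^*w=0$ and $\phi^*z\neq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:ideal} there is a class $\mu\in H_n(Z;\bF_p)$ which vanishes on $\mathfrak a$ and not on $z$.

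We use two facts about the Brown--Peterson spectrum \cite[Theorem 4.1.12]{Rav}. There is a unit-preserving map $BP\to MU_{(p)}$, and $H^*(BP)$ is generated over the Steenrod algebra by the class $1$ of degree zero. Stably, $Z_+$ is the wedge of a complex with only even cells and a complex with only odd cells. So its Atiyah--Hirzebruch spectral sequence for $BP$ collapses, and $\mu$ lifts to a map $\tilde\mu\colon S^n\to BP\wedge Z_+$. The induced map
\[
\tilde\mu^*\colon H^*(BP)\otimes H^*(Z)\longrightarrow\widetilde H^*(S^n)
\]
commutes with Steenrod operations and vanishes on $1\otimes\mathfrak a$. By the Cartan formula and induction on the degree of the first factor, $1\otimes\mathfrak a$ generates $H^*(BP)\otimes\mathfrak a$ over the Steenrod algebra. Hence $\tilde\mu^*$ vanishes on $H^*(BP)\otimes\mathfrak a$.

After multiplication by an integer prime to $p$, the image of $\tilde\mu$ in $MU_n(Z)_{(p)}$ is represented by a closed stably complex manifold $\phi\colon M\to Z$. Let $\eta\colon M\to BU$ classify its normal bundle. By the Thom isomorphism,
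\begin{equation}\label{eq:numbers}
\langle\phi^*z,[M]\rangle\neq0,\qquad
\langle\phi^*y\cdot\eta^*c,[M]\rangle=0\quad\text{for all }y\in\mathfrak a,\ c\in H^*(BU).
\end{equation}
These conditions depend only on the bordism class.

The space $Z\times BU$ has finite skeleta. By surgery below the middle dimension \cite[Proposition 4]{Kre}, we may choose $M$ in its bordism class so that $(\phi,\eta)\colon M\to Z\times BU$ is $\lfloor n/2\rfloor$-connected. Then $M$ is connected and simply connected. Since $2p(p-1)<\lfloor n/2\rfloor$, every class in $H^{2p(p-1)}(M)$ comes from $Z\times BU$. By \eqref{eq:numbers}, all these classes pair to zero with $\phi^*w$. Poincar\'e duality gives $\phi^*w=0$.
\end{proof}

\subsection{Proof of the non-existence theorem}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $K=(\CP\times\CP)_+\wedge\CP$. Its reduced cohomology is the ideal generated by $e$ in $R[e]$. The collapse map $Z\to\Sigma K$ pulls $\sigma(ve^j)$ back to $vy_j$, for $v\in R$.

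Apply Proposition \ref{prop:kappa} to $a=fe^p$, and pull the resulting cycle back to $Z$. Its class is
\[
f^py_{p^2}-fy_p\,\big(D(fy_p)\big)^{p-1}.
\]
By (H2) we have $D(fy_p)=(Df)\,y_p+f\,Dy_p$. Since $y_p^2=0$, the class equals
\[
z-w\,(Dy_p)^{p-1}.
\]
Now pull back along the map $\phi\colon M\to Z$ of Proposition \ref{prop:manifold}. By (H1) the second term vanishes, because $\phi^*w=0$. We obtain a Hochschild cycle of $C^*(M;\bF_p)$, of norm zero, which represents the image of the generator $\phi^*z$ of $H^n(M)$. This property is preserved by extension of scalars to $\kk$. Lemma \ref{lm:obstruction} concludes the proof.
\end{proof}

\begin{rk}
The integral cochain algebra of this manifold has no model which is a symmetric dg Frobenius algebra, or a cyclic $A_\infty$-algebra, on a finitely generated free $\bZ$-module with a perfect pairing. Such a model could be reduced modulo $p$.
\end{rk}

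\begin{rk}
Over any field, $C=C^*(M;\kk)$ has a proper Calabi--Yau structure. It is the composite of the circle-invariant map $C\otimes S^1\to C$ with integration over $M$. Theorem \ref{thm:counter} thus shows that \cite[Theorem 10.2.2]{KS} fails in every positive characteristic, even for cochains on simply connected manifolds, and even if one is allowed to change the Calabi--Yau structure.
\end{rk}

\end{document}
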